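\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\HM}{\widehat{HM}}
\newcommand{\T}{\hat{\mathcal T}}
\newcommand{\s}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\spinc}{spin$^c$ }
\DeclareMathOperator{\im}{im}

\begin{document}

\title{On the Floer homology of the protocork of complexity $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ladu's computation of the monopole Floer homology of the boundary of the simplest non-trivial protocork, and of the action of its twisting involution. We vary the Euler numbers of the underlying plumbing until its boundary fibres over the circle. No Heegaard Floer homology and no Floer-theoretic computation for a cork is needed. We also shorten and strengthen the application to the complexity of $h$-cobordisms.
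\end{abstract}

\maketitle

\section{Statement of results.}

The Morgan--Szab\'o complexity \cite{MS} of a simply connected $5$-dimensional $h$-cobordism is the least number of excess intersections between belt spheres and attaching spheres in a middle level. Its first non-zero value is $2$. In that case the middle level contains the plumbing $N$ of two oriented spheres $S_0,S_1$ of square zero, meeting in three points with signs $+,-,+$. Surgery on $S_i$ turns $N$ into a manifold $P_i$, and one passes from one end of the $h$-cobordism to the other by replacing the \emph{protocork} $P_0$ with $P_1$ \cite{Protocorks}.

Let $Y=\partial N=\partial P_0$, and let $\tau$ be the involution exchanging the two oriented spheres (see Section~\ref{sec:notation}). Put $\F=\Z/2$ and $\T=\F[[U]]$; a subscript in parentheses gives the degree of the generators. Our purpose is to reprove the main theorem of \cite{Ladu}.

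\begin{theorem}[{\cite[Thm. 1.1]{Ladu}}]\label{thm:main}
Only the torsion \spinc structure contributes to $\HM_\bullet(Y;\F)$, and as a graded $\F[[U]]$-module
\[
\HM_\bullet(Y;\F)=\T_{(-1)}x_0\oplus\T_{(-2)}\langle x_1,x_2\rangle\oplus\T_{(-3)}x_3
\oplus\F_{(-1)}\langle\Delta,\alpha_1\rangle\oplus\F_{(-2)}\langle\beta_1,\beta_2\rangle,
\]
where $x_0$ is the relative invariant of $P_0$ and
\[
\tau_*x_0=x_0+\Delta,\qquad \tau_*\Delta=\Delta,\qquad \tau_*\alpha_1=\alpha_1 .
\]
In particular $U\Delta=0$.
\end{theorem}

The proof shows in addition that $\beta_1,\beta_2$ can be chosen so that $\tau_*$ exchanges them. The relation $U\Delta=0$ obstructs complexity $2$, as follows. We count $h$-cobordisms up to diffeomorphism relative to the boundary.

\begin{theorem}\label{thm:complexity}
Let $X_0,X_1$ be smooth oriented $4$-manifolds, both homeomorphic to $E(1)\#(8r+1)\CPb$ preserving orientation.
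\begin{enumerate}
\item If $r\geq1$, infinitely many $h$-cobordisms $X_0\to X_1$ have complexity larger than $2$.
\item For every $C$ there is $r_C$ such that, if $r\geq r_C$, infinitely many have complexity larger than $C$.
\end{enumerate}
\end{theorem}

This contains \cite[Thm. 1.2]{Ladu}, where $X_0$ is rational, $X_1$ is a blown-up Dolgachev surface or knot surgery on $E(1)$, and item (1) is obtained for $r=2$ with $2^{17}17!$ examples.

\subsection{Comments on the proof and related work.}
The only earlier proof of Theorem~\ref{thm:main} known to us is Ladu's. It kills $H_1(Y)$ by surgery and then needs the Floer homology of three homology spheres. The first, the boundary of the positron cork, comes from a computation of Guth. The second is the boundary of the Akbulut cork, whose involution is understood through \cite{AD} and the Lefschetz number formula of \cite{LRS}. The third is computed from a Heegaard diagram of a $(1,1)$-knot and the mapping cone formula. All three are imported through the isomorphism between Heegaard Floer and monopole Floer homology.

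We use none of these. Instead we change the Euler numbers $(m,n)$ of the two spheres. For $m=n=\pm1$ the boundary of the plumbing is a genus two surface bundle, so its non-torsion \spinc structures contribute exactly $\F^2$. The bundle $m=n=-1$ shows that the reduced homology of $Y$ has dimension at most $4$. The bundle $m=n=1$ detects a two-dimensional part of it, on which the symmetries act as they do on \spinc structures. Duality supplies the other half, and the non-vanishing of $\Delta$ fixes the degrees.

Several steps have antecedents. The symmetries of $Y$ and the splitting in Corollary~\ref{cor:towers} are from \cite[Sec. 2.5, Thm. 1.4]{Protocorks}. The use of tori to exclude non-torsion \spinc structures, and of the self-duality of $Y$, appears in \cite{Ladu}. Proposition~\ref{prop:split} adapts the argument of Akbulut and Karakurt \cite[Prop. 1.2]{AK} that the Floer homology of the boundary of a Mazur manifold does not depend on the framing. Step 2 of Proposition~\ref{prop:upper} is a substitute for the integer surgery sequence of \cite{OS}. Proposition~\ref{prop:delta} is a diagram-free form of Akbulut's theorem \cite{Akbulut}, \cite[Sec. 9.3]{GS}; the passage from immersed spheres to $h$-cobordisms of bounded complexity is studied by Schwartz \cite{Schwartz}. The reflection used in Section~\ref{sec:complexity} is that of Morgan and Szab\'o \cite{MS}.

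\subsection{Structure of the paper.}
Section~\ref{sec:notation} lists the general facts we use and introduces the manifolds $Y_{m,n}$. In Section~\ref{sec:bound} we find the towers of $\HM_\bullet(Y)$ and bound the reduced part. In Section~\ref{sec:action} we study the involution and finish the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:complexity} is proved in Section~\ref{sec:complexity}.

\section{Notation and standard facts.}\label{sec:notation}

\subsection{Floer homology.}
For a closed, connected, oriented $3$-manifold $M$ we write $H(M)=\HM_\bullet(M;\F)$, summed over all \spinc structures. It is a finitely generated $\F[[U]]$-module, and its torsion submodule $R(M)$ is the reduced homology. A cobordism $W:M_0\to M_1$ induces a module map $H(W)=\sum_\s H(W,\s)$, compatible with composition and with diffeomorphisms. The relative invariant of a $4$-manifold $P$ with connected boundary is $x_P=H(P\setminus B^4)(\hat1)$, where $\hat 1$ generates $H(S^3)$. We use the following facts.

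\begin{itemize}
\item[(F1)] \emph{Gradings and the $H_1$-action} \cite[Secs. 3 and 28.3]{KM}. The summand of a torsion \spinc structure is graded by a coset of $\Z$ in $\Q$. If $\s$ is torsion on $\partial W$, then the difference of the cosets at the two ends, and the degree of $H(W,\s)$, are given by
\[
\tfrac14\big(c_1(\s)^2-2\chi(W)-3\sigma(W)\big)-\tfrac12\big(b_1(M_1)-b_1(M_0)\big).
\]
Classes in $H_1(M)$ act with degree $-1$, and $H(W)\gamma_0=\gamma_1H(W)$ if $\gamma_i\in H_1(M_i)$ are homologous in $W$.

\item[(F2)] \emph{Reducibles} \cite[Prop. 3.5.2, Secs. 35.1 and 36.1]{KM}. A torsion \spinc structure contributes a module of rank at most $2^{b_1(M)}$. If $b^+(W)>0$ then $\im H(W)\subset R(M_1)$. The module $H(\#^kS^1\times S^2)$ is free over $\Lambda^*H_1\otimes\F[[U]]$ on one generator of degree $-1$. In particular $\ker\gamma=\im\gamma$ on it for every primitive $\gamma\in H_1$.

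\item[(F3)] \emph{Surfaces} \cite[Cor. 40.1.2]{KM}, \cite[Lemma 4.7]{Sutures}. If $M$ contains a closed connected oriented surface $F$ of genus $g\geq1$ and $|\langle c_1(\s),F\rangle|>2g-2$, then $H(M,\s)=0$. If $M$ fibres over $S^1$ with fibre $F$ and $g\geq2$, then the sum of the $H(M,\s)$ with $\langle c_1(\s),F\rangle=2g-2$ is $\F$.

\item[(F4)] \emph{Duality} \cite[Prop. 28.3.4]{KM}. For torsion \spinc structures there is a perfect pairing $R_j(M)\times R_{-1-b_1(M)-j}(-M)\to\F$, invariant under orientation-preserving diffeomorphisms.

\item[(F5)] \emph{Exact triangle} \cite[Thm. 2.4]{KMOS}. For surgeries on a framed knot, the $2$-handle cobordisms give an exact triangle $H(M_\infty)\to H(M_n)\to H(M_{n+1})\to H(M_\infty)$.

\item[(F6)] \emph{Gluing} \cite[Prop. 3.6.1]{KM}. Let $X=P\cup V$ be a closed $4$-manifold with $H_1(X)=0$, $H_2(P)=H^2(P)=0$ and $b^+(V)\geq2$. Then $SW(X,\s)$ mod $2$ is the value on $x_P$ of a linear functional depending only on $(V,\s|_V)$. No sum over \spinc structures occurs, since $H^2(X)\to H^2(V)$ is injective.
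\end{itemize}

\subsection{The manifolds $Y_{m,n}$.}
Let $D_1,D_2,D_3\subset S^2=\mathbb C\cup\{\infty\}$ be disjoint unit discs with real centres, identified with $D^2$ by translation. The plumbing $N$ consists of two copies of $S^2\times D^2$, with zero sections $S_0$ and $S_1$. The point $(z,w)\in D_i\times D^2$ of one copy is identified with $(w,z)$ in the other for $i=1,3$, and with $(\bar w,\bar z)$ for $i=2$. The signs of the intersections are $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1)$.

The involution $\tau$ exchanges the two copies by the identity map. There is also an orientation-reversing involution $\rho$, equal to $(p,w)\mapsto(\bar p,w)$ on the first copy and to $(p,w)\mapsto(p,\bar w)$ on the second. We set $\tau'=\rho\tau\rho$.

Let $\delta$ be a small round disc centred at $\infty$. The two copies of $\delta\times D^2$ are $2$-handles, and their complement in $N$ is $\natural^2S^1\times D^3$. This is the usual handle decomposition of a plumbing \cite[Sec. 6.1]{GS}. The handles are attached along a $0$-framed link $K_0\cup K_1\subset\#^2S^1\times S^2$. Each component bounds a disc which meets the other component in three points, with signs $+,-,+$. The meridians $\mu_0,\mu_1$ are the oriented circle fibres over $S_0,S_1$.

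For $m,n\in\Z\cup\{\infty\}$ let $Y_{m,n}$ be the $(m,n)$-surgery on this link. Then
\[
Y_{0,0}=Y,\qquad Y_{0,\infty}\cong Y_{\infty,0}\cong\#^3S^1\times S^2,\qquad
Y_{\pm1,\infty}\cong Y_{\infty,\pm1}\cong\#^2S^1\times S^2 .
\]
The class $\mu_0$ is primitive in $H_1(Y_{0,\infty})$, and $\mu_1$ is primitive in $H_1(Y_{\infty,0})$. For $m,n\in\Z$ the manifold $Y_{m,n}$ bounds the plumbing with Euler numbers $m,n$, and
\begin{equation}\label{eq:H1}
H_1(Y_{m,n})=\Z^2\oplus\langle\,\mu_0,\mu_1\mid m\mu_0+\mu_1=0,\ \mu_0+n\mu_1=0\,\rangle .
\end{equation}
The summand $\Z^2$ comes from the cycles of the plumbing graph. It is detected by intersection with the three tori $\partial D_i\times S^1$, which miss $\mu_0$ and $\mu_1$. The symmetries preserve the link exterior and give orientation-preserving diffeomorphisms
\begin{equation}\label{eq:sym}
\begin{aligned}
\tau&:Y_{m,n}\to Y_{n,m}, & (\mu_0,\mu_1)&\mapsto(\mu_1,\mu_0),\\
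\rho&:Y_{m,n}\to -Y_{-m,-n}, & (\mu_0,\mu_1)&\mapsto(\mu_0,-\mu_1).
\end{aligned}
\end{equation}

We abbreviate $H(m,n)=H(Y_{m,n})$, $R(m,n)=R(Y_{m,n})$ and $R=R(Y)$. An arrow between two of these groups is always a map of the triangle (F5) for $K_0$ or for $K_1$. Arrows changing different indices commute, because the corresponding handles are attached in disjoint solid tori.

\section{Bounding $\HM_\bullet(Y)$.}\label{sec:bound}

\begin{lemma}\label{lem:support}
Let $m,n\in\Z$. If $mn\neq1$, only torsion \spinc structures contribute to $H(m,n)$. If $m=n=\pm1$, the non-torsion ones contribute a summand $Q_\pm\cong\F^2$, with one generator for each of $c_1=2PD(\mu_0)$ and $c_1=-2PD(\mu_0)$.
\end{lemma}

\begin{proof}
If $\s$ contributes, then $c_1(\s)$ vanishes on the three tori by (F3), so it is dual to a combination of $\mu_0$ and $\mu_1$. By \eqref{eq:H1} this is a torsion class if $mn\neq1$, and a multiple of the infinite order class $\mu_0$ if $mn=1$.

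The tori cut $Y_{-1,-1}$ into two circle bundles over a pair of pants. The functions $wz^{\epsilon_i}$ on $\partial D_i\times S^1$ are preserved by the gluing maps. In each bundle the three curves $wz^{\epsilon_i}=1$ bound a section, because the Euler number is $-1=-\sum\epsilon_i$. The two sections form a closed surface of genus two meeting $\mu_0$ once, and rotating them along the circle fibres gives a fibration of $Y_{-1,-1}$ over $S^1$. Apply (F3) to the fibre, with both orientations. The case of $Y_{1,1}$ follows using $\rho$.
\end{proof}

Put $D=H(0,\infty)$ and consider, for $n\in\Z$, the exact triangles
\[
D\xrightarrow{\ h_n\ }H(0,n)\xrightarrow{\ f_n\ }H(0,n+1)\xrightarrow{\ g_{n+1}\ }D .
\]
The cobordisms defining $h_n$ and $g_n$ change $b_1$, so their intersection forms vanish. By (F1), $h_n$ has degree $0$ and $g_n$ has degree $-1$.

\begin{proposition}\label{prop:split}
We have $\ker h_n=\mu_0D$ and $H(0,n)=\im h_n\oplus R(0,n)$. The map $f_n$ kills the first summand and takes the second isomorphically onto $R(0,n+1)$.
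\end{proposition}

\begin{proof}
The curve $\mu_0$ is null-homologous in every $Y_{0,n}$. Hence, by (F1) and (F2),
\[
\mu_0D\subset\ker h_n=\im g_{n+1}\subset\ker(\mu_0:D\to D)=\mu_0D ,
\]
and equality holds throughout, for all $n$. Thus $g_n$ maps $H(0,n)$, which has rank at most $4$, onto the free module $\mu_0D$ of rank $4$. It follows that $\ker g_n=R(0,n)$.

Since $\im h_n\cong D/\mu_0D$ is torsion-free, $g_nh_n$ induces an injection $D/\mu_0D\to\mu_0D$ of degree $-1$. Multiplication by $\mu_0$ is an isomorphism of the same degree between these modules, so $g_nh_n$ is onto by counting dimensions in each degree. This gives the splitting. Finally $\ker f_n=\im h_n$ and $\im f_n=\ker g_{n+1}=R(0,n+1)$.
\end{proof}

Define $x_0=x_{P_0}$ and $\Delta=x_0+\tau_*x_0$. Note that $\tau_*x_0=x_{P_1}$.

\begin{corollary}\label{cor:towers}
We have $H(Y)=\im h_0\oplus R$, with $\im h_0=\T_{(-1)}x_0\oplus\T_{(-2)}^2\oplus\T_{(-3)}$. Moreover $\Delta\in R_{-1}$.
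\end{corollary}

\begin{proof}
The module $D/\mu_0D$ is free on generators of degrees $-1,-2,-2,-3$. Without the handle along $K_1$, the plumbing is the first copy of $S^2\times D^2$ with two $1$-handles attached. So $P_0$ is $\natural^3S^1\times D^3$ followed by the cobordism defining $h_0$. The relative invariant of $\natural^3S^1\times D^3$ has degree $-1$, and it is non-zero because three cancelling $2$-handles send it to $\hat1$. It is therefore the generator of $D$, and $x_0$ is its image. Lastly $H(Y)/R$ is one-dimensional in degree $-1$, so $\tau_*x_0\equiv x_0$ modulo $R$.
\end{proof}

\begin{proposition}\label{prop:upper}
$\dim_\F R\leq4$.
\end{proposition}

\begin{proof}
Let $G$ be the composite $H(-1,-1)\to H(0,-1)\to H(1,-1)$.

\emph{Step 1: $R(1,-1)$ is isomorphic to $R$ and lies in the image of $G$.}
We first check that $\varphi:H(\infty,-1)\to H(0,-1)$ is zero. Blowing down $K_1$ changes the framing of $K_0$ from $0$ to $+1$, so the cobordism has $b^+=1$. Thus $\varphi$ takes values in $R(0,-1)$, where $f_{-1}$ is injective. On the other hand $f_{-1}\varphi$ equals the composite
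\[
H(\infty,-1)\to H(\infty,0)\to H(0,0).
\]
As $\mu_1$ is null-homologous at both ends, the first arrow lands in $\ker\mu_1=\im\mu_1$ and the second kills $\im\mu_1$. So $\varphi=0$.

By exactness, $H(0,-1)\to H(1,-1)$ is injective with free cokernel $H(\infty,-1)$. It therefore restricts to an isomorphism $R(0,-1)\to R(1,-1)$, and $R(0,-1)\cong R$ by Proposition~\ref{prop:split}. Moreover $R(0,-1)$ maps to zero in the free module $H(\infty,-1)$, so it lies in the image of $H(-1,-1)$.

\emph{Step 2: $G$ maps the summand of the torsion \spinc structure into degrees $\frac14+\Z$.}
The cobordism $W$ defining $G$ consists of two $(-1)$-framed handles attached along parallel, unlinked meridians of $K_0$. Their cores and an annulus form a sphere $\Sigma$ of square $-2$. The Dehn twist along $\Sigma$ is a diffeomorphism of $W$ which fixes the boundary and reverses $\Sigma$. It matches the terms $H(W,\s)$ with $\langle c_1(\s),\Sigma\rangle>0$ with those with $\langle c_1(\s),\Sigma\rangle<0$, so these cancel modulo $2$.

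Since $\mu_0$ has infinite order in $H_1(Y_{-1,-1})$, the space $H_2(W;\Q)$ is spanned by $\Sigma$ and $H_2(Y_{-1,-1};\Q)$. A remaining $\s$ which is torsion on $Y_{-1,-1}$ is thus torsion on $W$. We have $\chi(W)=2$ and $\sigma(W)=-1$, and $b_1$ drops from $3$ to $2$, so $H(W,\s)$ has degree $\frac14$. Finally, the torsion \spinc structure of $Y_{-1,-1}$ is graded by integers. This follows from (F1), as $Y_{-1,-1}$ is the Seifert-framed surgery on a null-homologous knot in $Y_{\infty,-1}\cong\#^2S^1\times S^2$.

\emph{Step 3: duality.}
By Lemma~\ref{lem:support}, $H(1,-1)$ is $\Q$-graded. Write $R(1,-1)=R'\oplus R''$, where $R'$ collects the degrees in $\frac14+\Z$ and $R''$ all the others. By Steps 1 and 2, $R''$ is contained in a projection of $G(Q_-)$, so $\dim R''\leq2$. By \eqref{eq:sym}, $\tau\rho$ is an orientation-reversing diffeomorphism of $Y_{1,-1}$. Hence, by (F4), $R(1,-1)$ has the same dimension in degrees $j$ and $-3-j$. If $j\in\frac14+\Z$ then $-3-j\notin\frac14+\Z$, so $\dim R'\leq\dim R''\leq2$.
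\end{proof}

\section{Action of the involution.}\label{sec:action}

Let $\pi$ be the composite
\[
\pi:\ H(Y)\xrightarrow{\ f_0\ }H(0,1)\longrightarrow H(1,1)\longrightarrow Q_+,
\]
the last map being the projection. Let $s:Q_+\to Q_+$ exchange the two generators of Lemma~\ref{lem:support}.

\begin{proposition}\label{prop:pi}
We have $\pi\tau_*=s\pi$, $\ \pi\tau'_*=\pi$, $\ \pi(\Delta)=0$ and $\pi(R)=Q_+$.
\end{proposition}

\begin{proof}
The cobordism $Y\to Y_{1,1}$ consists of handles attached along the two circle fibres over $\infty$, with framing $-1$ relative to the product framing. Both $\tau$ and $\tau'$ exchange these framed knots, so they extend over the cobordism. In $H_1(Y_{1,1})$ we have $\mu_1=-\mu_0$, so $\tau$ reverses $\mu_0$ and $\tau'$ fixes it, by \eqref{eq:sym}. Thus $\tau$ exchanges the two one-dimensional summands of $Q_+$, while $\tau'$ preserves each. Over $\F$ this proves the first two identities. As $x_0\in\im h_0=\ker f_0$, we get $\pi(\Delta)=(1+s)\pi(x_0)=0$.

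For the last assertion, we claim that $H(1,\infty)\to H(1,1)$ has no component in $Q_+$. Let $W$ be its cobordism, a $2$-handle attached along $K_1$. Take the disc bounded by $K_1$, tube it along an arc of $K_0$ joining two consecutive intersection points of opposite sign, and puncture it at the third. The result is a genus one surface bounded by $K_1$ and a meridian of $K_0$. That meridian bounds a disc in $Y_{1,\infty}$, because $K_0$ is a $1$-framed unknot. Pushing this disc into the collar and adding the core of the handle, we obtain an embedded torus $T\subset W$ which meets the cocore once.

The boundary of the cocore is $\mu_1$, which has infinite order in $H_1(Y_{1,1})$. So $T$ is homologous to a surface in $Y_{1,1}$ meeting $\mu_1$ algebraically once. Hence $T\cdot T=0$, and $\langle c_1(\s),T\rangle=\pm2$ for every $\s$ on $W$ extending one of the \spinc structures of $Q_+$. Now split $W$ along $Y_{1,\infty}\#T^3$, the boundary of a neighbourhood of the incoming end, of $T$, and of an arc joining them. This $3$-manifold contains a parallel copy of $T$, so by (F3) its Floer homology vanishes in the restriction of any such $\s$. The claim follows.

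The module $Q_+$ is $U$-torsion, so it maps to zero in the free module $H(\infty,1)$. It is therefore contained in the image of $H(0,1)=\im h_1\oplus f_0(R)$. The composite $H(0,\infty)\to H(0,1)\to H(1,1)$ also factors through $H(1,\infty)$, so by the claim $\im h_1$ contributes nothing to $Q_+$. Thus $\pi(R)=Q_+$.
\end{proof}

\begin{proposition}\label{prop:delta}
$\Delta\neq0$.
\end{proposition}

\begin{proof}
Blowing up a negative double point of an immersed surface removes it without changing the homology class, and the new surface meets the exceptional sphere in two points of opposite sign. Connected sum with $\CP$ does the same for a positive double point. We use this to embed $N$ in $Z=K3\#\CP\#3\CPb$. Denote the exceptional spheres by $E_1,E_2,E_3$.

A nodal fibre $F$ of an elliptic $K3$ surface is a sphere with one positive double point. Blow up a smooth point of it and remove the double point with $\CP$. This gives an embedded sphere $C$ in the class $e=F-E_1$, with $e^2=-1$, which meets a line $L\subset\CP$ with signs $+,-$. A nearby line $L'$ meets $L$ once, positively, and meets $C$ with signs $+,-$. Smooth the positive point of $C\cap L'$ and blow up the negative one. The result is an embedded sphere $S_1$ in the class $e+L$, which meets $L$ with signs $+,-,+$. Finally blow up a point of $L\setminus S_1$ to get a sphere $S_0$ in the class $L-E_3$. Both spheres have square zero, so a neighbourhood of $S_0\cup S_1$ is $N$.

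Let $V$ be the complement of $N$, and let $Z_i=P_i\cup V$ be the result of surgery on $S_i$. Since $S_0\cdot S_1=1$, we have $H_1(Z_i)=0$, and both groups $H_2(Z_i)=S_i^\perp/S_i$ are identified with the lattice $\Lambda=\langle S_0,S_1\rangle^\perp$. A characteristic element of $\Lambda$ determines \spinc structures on $Z$, $Z_0$ and $Z_1$ which agree on $V$. If $\Delta=0$, then by (F6) the mod $2$ Seiberg--Witten invariants of $Z_0$ and $Z_1$ are the same function on these elements.

The class $e+S_0=S_1-E_3\in\Lambda$ represents $e$ in $Z_0$ and $-E_3$ in $Z_1$. The sphere $E_3$ misses $S_1$, so it survives in $Z_1$. Reflection in this class is therefore induced by a diffeomorphism of $Z_1$, and preserves its invariants. On the other hand $S_0$ is a fibre of a ruled summand $\CP\#\CPb$ of $Z$, so $Z_0=K3\#2\CPb$. By the blow-up formula \cite{FS}, the classes of $Z_0$ with odd invariant are exactly $\pm E_1\pm E_2$. Reflection in $e$ sends $E_1+E_2$ to $2F-E_1+E_2$, which is not among them. Hence $\Delta\neq0$.
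\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:support} and Corollary~\ref{cor:towers}, it remains to determine the $\Z$-graded module $R$ and the action of $\tau$ on it. Composing the pairing (F4) with $\rho_*$ gives perfect pairings
\begin{equation}\label{eq:pairing}
R_j\times R_{-3-j}\to\F\qquad\text{with}\qquad(\tau_*u,\tau'_*v)=(u,v).
\end{equation}
The subspaces $\pi(R_j)$ are $s$-invariant and span $Q_+$. Every proper $s$-invariant subspace of $Q_+$ lies in the line $\ker(1+s)$, so $\pi(R_j)=Q_+$ for some $j$. Then $R_j$ and $R_{-3-j}$ are distinct summands, each of dimension at least $2$. By Proposition~\ref{prop:upper} both have dimension $2$, they exhaust $R$, and $\pi:R_j\to Q_+$ is an isomorphism.

Now $\Delta$ is a non-zero element of $R_{-1}$ killed by $\pi$. This forces $-3-j=-1$. Hence $R=\F^2_{(-1)}\oplus\F^2_{(-2)}$, and $U$ acts on $R$ as zero for degree reasons. On $R_{-2}\cong Q_+$ the map $\tau_*$ is the exchange $s$, and $\tau'_*$ is the identity. By \eqref{eq:pairing}, $\tau_*$ is the identity on $R_{-1}$. Take for $\alpha_1$ any element completing $\Delta$ to a basis of $R_{-1}$.
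\end{proof}

\begin{remark}
It matters that $\tau$ respects orientations of the spheres with $S_0\cdot S_1=+1$. The involution $\tau'$ sends $S_0$ to $-S_1$, and \eqref{eq:pairing} shows that it acts non-trivially on $R_{-1}$.
\end{remark}

\section{Application to the complexity of $h$-cobordisms.}\label{sec:complexity}

\subsection{Isometries, protocorks and chambers.}
Every isometry $H^2(X_0)\to H^2(X_1)$ of closed simply connected $4$-manifolds is induced by an $h$-cobordism \cite{Kreck}, and different isometries give different $h$-cobordisms. A decomposition of the $h$-cobordism into $2$- and $3$-handles gives splittings $X_0=P\cup V$ and $X_1=P'\cup V$, and the $h$-cobordism is a product over $V$. Here $P$ and $P'$ are obtained from the plumbing of the belt and attaching spheres by surgery on one family or the other. They have $H_2=H^2=0$, and the element $\Delta_P=x_P+x_{P'}$ is $U$-torsion \cite[Sec. 2, Thm. 1.1]{Protocorks}.

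Handles not involved in any excess intersection cancel in pairs. So finitely many pairs $(P,P')$ account for all $h$-cobordisms of complexity at most $C$. If there are only two excess points and they do not lie on a pair of algebraically dual spheres, then all the handles cancel. Thus for $C=2$ the only non-trivial pair is $(P_0,P_1)$.

Let $X$ be simply connected with $b^+=1$, and let $c$ be a characteristic class with $d(c)=\frac14(c^2-2\chi-3\sigma)\geq0$. An integral class $k$ with $k^2=0$ and $c\cdot k\neq0$ selects a chamber, that of small perturbations and metrics whose self-dual harmonic line is close to $\mathbb Rk$. Let $\fm_k(X,c)\in\F$ be the Seiberg--Witten invariant in this chamber. It satisfies $\fm_k(X,-c)=\fm_k(X,c)$. We use two more standard properties \cite[Sec. 27.5]{KM}.

\begin{itemize}
\item[(F7)] \emph{Wall crossing.} If $k,k'$ lie in the closure of one component of the positive cone and $(c\cdot k)(c\cdot k')<0$, then $\fm_{k'}(X,c)=\fm_k(X,c)+1$.
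\item[(F8)] \emph{Pairing.} If $k$ is dual to a connected embedded surface $\Sigma$, then $\fm_k(X,c)$ is the pairing, along $\partial\nu\Sigma$, of the relative invariant of $(\nu\Sigma,c)$ with $U^{d(c)/2}$ times that of $(X\setminus\nu\Sigma,c)$. The general formula sums over the classes $c+2jk$, but only $j=0$ has dimension $d(c)$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:complexity}.}
Choose $r_C$ so that $U^{r_C}$ kills the finitely many elements $\Delta_P$ arising in complexity at most $C$. By Theorem~\ref{thm:main} we may take $r_2=1$, so we can treat both items at once. Let $r\geq r_C$.

Suppose that $\Phi$ is induced by an $h$-cobordism of complexity at most $C$. Since $H^2(P)=0$, any class $k$ as above is dual to a connected surface $\Sigma\subset V$. The relative invariants of $X_0\setminus\nu\Sigma$ and $X_1\setminus\nu\Sigma$ differ by the image of $\Delta_P$ under a cobordism map of $V\setminus\nu\Sigma$. So (F8) gives
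\begin{equation}\label{eq:preserved}
\fm_k(X_0,c)=\fm_{\Phi k}(X_1,\Phi c)\qquad\text{whenever } d(c)=2r .
\end{equation}

The intersection form of $X_0$ is the sum of $\langle-1\rangle$, a hyperbolic plane and $r+1$ copies of $-E_8$. A generator $c$ of the first summand is characteristic and has $d(c)=2r$. Let $g$ be the reflection in $c$, and put $k=2c+u$, where $u$ is a vector of square $4$ in the hyperbolic plane. The reflection preserves each component of the positive cone, and $c\cdot gk=-c\cdot k\neq0$. By (F7),
\[
\fm_{gk}(X_0,gc)=\fm_{gk}(X_0,c)=\fm_k(X_0,c)+1 .
\]
Hence there is no isometry $\Phi$ such that both $\Phi$ and $\Phi g$ satisfy \eqref{eq:preserved}. The isometry group of the form is infinite, so there are infinitely many disjoint pairs $\{\Phi,\Phi g\}$. Each pair provides an $h$-cobordism of complexity larger than $C$. \qed

\end{document}
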